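\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\Arm}{\mathrm{Arm}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A CLT for the component count under strong correlations]{A central limit theorem for the number of excursion set components of strongly correlated Gaussian fields}
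\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of components of the excursion set $\{f\ge\ell\}$, or the level set $\{f=\ell\}$, of a smooth stationary Gaussian field in a large cube of $\R^d$. A central limit theorem was known when correlations are integrable. We prove one at every level, with variance of at least volume order, for a class of fields whose spectral density lies in $L^p$ for some $p>2$. For the covariance $(1+|x|^2)^{-\beta/2}$ this is the range $\beta>d/2$. We show that the exponent $2$ cannot be lowered. For regularly varying correlations of any index, and for monochromatic waves, we find the leading term of the variance and prove a central limit theorem whenever its coefficient is non-zero. The positive results need no percolation estimates, so critical levels are included.
\end{abstract}
\maketitle

\section{Introduction}

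Let $f$ be a smooth centred stationary Gaussian field on $\R^d$, $d\ge2$, with covariance kernel $K$ and spectral measure $\nu$:
\[ K(x)=\E[f(0)f(x)]=\int e^{ik\cdot x}\,\nu(dk). \]
For $\ell\in\R$, let $N_\ES(R,\ell)$ and $N_\LS(R,\ell)$ be the numbers of connected components of $\{f\ge\ell\}$ and $\{f=\ell\}$ that lie in the interior of $\Lambda_R=[0,R]^d$. We write $N_\star(R,\ell)$ for either one and call it the \emph{component count}. Unlike the volume or the Euler characteristic, it is not a sum of local contributions, and this puts it outside the classical limit theory for functionals of Gaussian fields. We ask how strong the correlations can be before its fluctuations cease to be Gaussian.

\subsection{Existing results on the component count}
Nazarov and Sodin \cite{ns16} proved that $N_\star(R,\ell)/R^d$ converges, almost surely and in $L^1$, to a constant $\mu_\star(\ell)$. The first central limit theorem (CLT) is due to Beliaev, McAuley and Muirhead \cite{bmm24}. They treat $f=q*W$, where $W$ is white noise and $q$ and its first two derivatives are $O(|x|^{-\beta})$ with $\beta>9d$, and they show that the limiting variance is positive if $\int q>0$. The best result to date is McAuley's \cite{mca26}. It gives a CLT on the scale $R^{d/2}$, with a limiting variance that is not shown to be positive, for $C^4$ fields such that
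\[ \widetilde K(x):=\sup_{|y-x|\le1}|K(y)| \]
is integrable. Whether the limiting variance is positive for every $K\in L^1$ was asked in \cite{bmmcov}.

For smooth fields with non-integrable correlations, only bounds on the variance seem to be known. If $K$ is regularly varying with index $\beta<d$, the variance is $O(R^{2d-\beta})$ up to a slowly varying factor \cite{bmmcov}, and in the plane there is a matching lower bound under a condition on the level \cite{bmm22}. For monochromatic waves the best upper bound is $O(R^{(3d+1)/2})$ \cite{bmmcov}. In the plane this is $R^{7/2}$, against a lower bound of order $R^3$ at many levels \cite{bmm22}.

The closest work on strong correlations is that of McAuley and Muirhead \cite{mm25}, who found the limit law of the cluster count of the Gaussian free field on $\Z^d$. Their proof uses the decay of truncated connection probabilities, and so excludes the critical levels.

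\subsection{CLT for the component count}
Our main result concerns the following fields.

\begin{assumption}\label{a:clt}
The field $f$ is almost surely $C^3$ and has a spectral density $\rho=\rho_1+\rho_2$, where $\rho_1,\rho_2\ge0$ are even and:
\begin{enumerate}
\item (Short-range part) Either the covariance $K_1$ associated to $\rho_1$ has $\widetilde K_1\in L^1$, or $\sum_{v\in\Z^d}\sup_{v+[0,1]^d}\rho_1<\infty$.
\item (Long-range part) $\rho_2$ has compact support and lies in $L^p$ for some $p>2$.
\item (Non-degeneracy) $\rho_1$ is bounded away from zero on some non-empty open set that contains the support of $\rho_2$.
\end{enumerate}
\end{assumption}

Taking $\rho_2=0$ covers every non-zero $C^3$ field with $\widetilde K\in L^1$, and so the fields of \cite{bmm24,mca26}. It also covers band-limited fields, for which $\rho$ is the indicator of a ball or an annulus. Taking $\rho_1=\min\{\rho,1\}$ covers every non-zero $C^3$ field whose spectral density is continuous as a map into $[0,\infty]$, is $O(|k|^{-d-1})$ at infinity, and lies in $L^p$ for some $p>2$. For the Cauchy field $K(x)=(1+|x|^2)^{-\beta/2}$ with $\beta<d$ one has $\rho(k)\asymp|k|^{\beta-d}$ near the origin, so the Cauchy fields are included exactly when $\beta>d/2$.

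Let $\Pi_1$ and $\Pi_{\ge2}$ be the projections onto the first Wiener chaos and onto the chaoses of order at least two, and let $Z$ be a standard normal variable. The statement below also involves the \emph{pivotal intensity} $\theta=\theta_\star(\ell)$, defined in \eqref{e:theta}. It equals $-\mu_\star'(\ell)$ for almost every $\ell$, and it is positive for all large $\ell$ (Lemma~\ref{l:theta}).

\begin{theorem}[CLT for the component count]\label{t:clt}
Under Assumption \ref{a:clt}, for every $\ell\in\R$ and $\star\in\{\ES,\LS\}$ there is $\sigma>0$ such that, as $R\to\infty$,
\[ \frac{\Var[\Pi_{\ge2}N_\star(R,\ell)]}{R^d}\to\sigma^2
\qquad\text{and}\qquad
\frac{N_\star(R,\ell)-\E[N_\star(R,\ell)]}{\sqrt{\Var[N_\star(R,\ell)]}}\xrightarrow{d}Z. \]
If $\rho$ is bounded, then $\Var[N_\star(R,\ell)]=\theta^2\iint_{\Lambda_R^2}K(x-y)\,dxdy+(\sigma^2+o(1))R^d$.
\end{theorem}

Square integrability is also the threshold in the Breuer--Major theorem for additive functionals of Hermite rank two \cite{bm83,dm79}. The next result shows that it is the true threshold for the component count, apart from the endpoint.

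\begin{theorem}[Sharpness]\label{t:sharp}
For every $\beta\in(0,d/2)$ there are a $C^\infty$ field $f$ and a level $\ell$ with the following properties. We have $|K(x)|\le C(1+|x|)^{-\beta}$; Assumption~\ref{a:clt} holds with any $p\in[1,d/(d-\beta))$ in place of $p>2$; and no affine normalisation of $N_\ES(R,\ell)$ converges in law to $Z$.
\end{theorem}

\subsection{Positivity of the limiting variance}
Our remaining results hold under the weaker hypotheses used in \cite{bmmcov}.

\begin{assumption}\label{a:gen}
The field is almost surely $C^3$, its covariance tends to zero at infinity, and the support of its spectral measure contains a non-empty open set or a sphere centred at the origin.
\end{assumption}

\begin{theorem}\label{t:pos}
Suppose that Assumption \ref{a:gen} holds and that $\nu$ dominates a positive multiple of Lebesgue measure on some ball. Then for every $\ell$ and $\star$,
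\[ \liminf_{R\to\infty}R^{-d}\,\Var[\Pi_{\ge2}N_\star(R,\ell)]>0 . \]
\end{theorem}

The hypothesis on $\nu$ is automatic when $K\in L^1$. This removes the condition $\int q>0$ from \cite{bmm24} and answers the question of \cite{bmmcov}.

\subsection{Slower decay of correlations}
Beyond the range of Theorem \ref{t:clt} the CLT persists at every level where the leading term of the variance does not cancel.

\begin{theorem}[Regularly varying correlations]\label{t:rv}
Suppose that Assumption \ref{a:gen} holds and $K(x)\sim|x|^{-\beta}L(|x|)$, with $\beta\in(0,d)$ and $L>0$ slowly varying. Then for every $\ell$ and $\star$,
\[ \Var[N_\star(R,\ell)]=(\theta^2+o(1))\iint_{\Lambda_R^2}K(x-y)\,dxdy . \]
If $\theta\ne0$, the standardised component count converges in law to $Z$.
\end{theorem}

\begin{theorem}[Monochromatic waves]\label{t:mono}
Let $\nu$ be the uniform probability measure on $\mathbb S^{d-1}$, and let $c_d=\lim R^{-d-1}\iint_{\Lambda_R^2}K(x-y)^2\,dxdy\in(0,\infty)$. Then for every $\ell$ and $\star$,
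\[ \Var[N_\star(R,\ell)]=\big(\tfrac12c_d\,\ell^2\theta^2+o(1)\big)R^{d+1}. \]
If $\ell\theta\ne0$, the standardised component count converges in law to $Z$.
\end{theorem}

For the random plane wave ($d=2$), the variance is shown in \cite{bmm22} to be at least $cR^3$ for $N_\ES$ when $\ell\in(-\infty,0)\cup(0,0.87)\cup[1,\infty)$, and for $N_\LS$ when $|\ell|\ge1$. Theorem \ref{t:mono} therefore gives a CLT at all these levels. The corresponding picture for additive functionals is well understood; see \cite{mn24}.

\begin{remark}
We do not treat the endpoint $p=2$, and we do not know whether the third item of Assumption \ref{a:clt} is needed. We do not show that $\theta$ has only finitely many zeros. For the nodal set of monochromatic waves we obtain only that the variance is $o(R^{d+1})$.
\end{remark}

\subsection{Outline of the paper}
In Section \ref{s:piv} we express the derivative of a smoothed component count through pivotal measures. These measures, and their use in interpolation formulae, come from \cite{bmr20,bmmcov}; the use of the chaos expansion for cluster counts comes from \cite{mm25}. In Section \ref{s:clt} we bound the variance by an operator norm of $K$, and prove Gaussian approximation on that scale by the Malliavin--Stein method \cite{np12,cha09}. This gives Theorems \ref{t:rv} and \ref{t:mono}. We also prove Theorem \ref{t:pos} there. As in \cite{ns20}, the fluctuations come from the effect of a small noise on critical points close to the level.

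Theorem \ref{t:clt} needs one more ingredient, proved in Section \ref{s:large}: the mean count has an almost bounded Hessian, however large the components are. For this we adapt the cluster-by-cluster change of measure of Aizenman, Kesten and Newman \cite{akn87}. Section~\ref{s:sharp} proves Theorem \ref{t:sharp}, and the appendix contains two Gaussian lemmas.

\section{Pivotal measures}\label{s:piv}

Fix $\ell$ and $\star$. For a closed cube $B$ and $g\in C^2(\R^d)$, let $N(B,g)=N_\star(B,g,\ell)$ count the components in the interior of $B$, and put $N_R=N(\Lambda_R,f)$ for $R\ge1$. Under Assumption~\ref{a:gen}, $N_R\in L^2$ \cite{bmmcov}. Constants $c,C>0$ never depend on $R$. We write $\den_X$ for the density of a random vector $X$.

\subsection{Stratified critical points}
Suppose that $\ell$ is a regular value of $g$. By the Jordan--Brouwer theorem, each compact level component is the outer boundary of exactly one compact component of $\{g\ge\ell\}$ or $\{g\le\ell\}$. Hence
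\begin{equation}\label{e:ls}
N_\LS(B,g,\ell)=N_\ES(B,g,\ell)+N_\ES(B,-g,-\ell).
\end{equation}

A cube is the disjoint union of its open faces $F$, of dimensions $0,\dots,d$. Put $J_x^Fg=(g(x),\nabla_Fg(x))$ and $e=(\ell,0)$, and omit $F$ when it has dimension $d$. A point $x\in F$ is \emph{critical at level $\ell$} if $J^F_xg=e$. It is \emph{non-degenerate} if $\det\nabla_F^2g(x)\ne0$ (an empty determinant is $1$) and $\nabla_{F'}g(x)\neq0$ for every larger face $F'$ whose closure contains $x$. We use two facts from stratified Morse theory (see \cite{gm88}, and \cite{bmm24,bmmcov} for this setting).
\begin{itemize}
\item[(M1)] The count is constant along a segment of $C^2$ functions none of which has a critical point at level $\ell$ in $B$.
\item[(M2)] If $x$ is the only such point of $g$ and is non-degenerate, then
\[ \Delta_B(x,g):=N(B,g+\delta)-N(B,g-\delta) \]
does not depend on small $\delta>0$, and $|\Delta_B|\le C$. If $x$ is interior, raising $g$ attaches to the excursion set a cell whose dimension is the number of positive eigenvalues of $\nabla^2g(x)$.
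\end{itemize}
For interior $x$ and $\star=\ES$, this gives the following description. We have $\Delta_B=1$ if $\nabla^2g(x)$ is negative definite. We have $\Delta_B=-1$ if there is exactly one positive eigenvalue, the two ascending branches at $x$ lie in different components of $\{g>\ell\}\subset\R^d$, and one of these components has closure in the interior of $B$. Otherwise $\Delta_B=0$. The case $\star=\LS$ follows from \eqref{e:ls}, and again $\Delta_B=1$ at local maxima.

We take this description as the definition of $\Delta_B$ at all non-degenerate interior critical points at level $\ell$, and put $\Delta_B=0$ wherever it is still undefined. Let $\Delta(x,g)$ be defined in the same way, with `has closure in the interior of $B$' replaced by `is bounded'. Considering the diameter of the smaller bounded component, if there is one, we obtain a translation covariant $T(x,g)<\infty$ such that
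\begin{equation}\label{e:T}
\Delta_B(x,g)=\Delta(x,g)\qquad\text{whenever }x\in B\text{ and }\dist(x,\partial B)>T(x,g).
\end{equation}

\subsection{Variation of the mean}
For a Gaussian field $g$, not necessarily centred, define the signed measure
\[ \pi_B[g](dx)=\sum_F\den_{J_x^Fg}(e)\,\E\big[\Delta_B(x,g)\,|\det\nabla^2_Fg(x)|\ \big|\ J_x^Fg=e\big]\,d_Fx, \]
where $d_Fx$ is Lebesgue measure on $F$. Let $A_B[g]$ be the same measure without the factor $\Delta_B$, so that $|\pi_B|\le CA_B$. The pivotal intensity is
\begin{equation}\label{e:theta}
\theta=\theta_\star(\ell)=\den_{J_0f}(e)\,\E\big[\Delta(0,f)\,|\det\nabla^2f(0)|\ \big|\ J_0f=e\big].
\end{equation}

\begin{lemma}\label{l:var}
Let $g$ satisfy Assumption \ref{a:gen}, let $\phi,u\in C^3(\R^d)$, and put $g_a=g+\phi+au$. Then
\begin{equation}\label{e:var}
\E[N(B,g_1)-N(B,g_0)]=\int_0^1\!\!\int u\,d\pi_B[g_a]\,da .
\end{equation}
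If $B$ has side $r\ge1$ and $M_B(\phi):=(1+\|\phi\|_{C^2(B)})^d$, then
\begin{equation}\label{e:lip}
\E|N(B,g_1)-N(B,g_0)|\le Cr^d\,\|u\|_{C(B)}\big(M_B(\phi)+M_B(\phi+u)\big).
\end{equation}
\end{lemma}

\begin{proof}
For each face $F$, the map $(x,a)\mapsto J_x^Fg_a-e$ is $C^2$, has bounded density, and acts between spaces of equal dimension. At a zero its Jacobian is $\pm u(x)\det\nabla_F^2g_a(x)$. By \cite[Proposition 6.5]{aw09}, almost surely no zero has vanishing Jacobian. Bulinskaya's lemma \cite[Proposition 6.11]{aw09} states that a $C^1$ field with locally bounded density has no zeros if its target has larger dimension than its domain. With Lemma \ref{l:nd}, it shows that almost surely no zero has $a\in\{0,1\}$, no zero is also a zero for a larger face, and no two zeros share a value of $a$. In particular there are finitely many zeros.

By (M1) the count can change only at these zeros. Let $(x,a)$ be one, and let $\tilde u$ lie on the segment from $u$ to the constant $\mathrm{sgn}\,u(x)$. The critical point of $g_a\pm\delta\tilde u$ near $x$ has value $\ell\pm\delta\tilde u(x)+O(\delta^2)$, which differs from $\ell$ for small $\delta$. By (M1), the jump of the count at $a$ is therefore $\mathrm{sgn}(u(x))\Delta_B(x,g_a)$.

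Now apply the weighted Kac--Rice formula \cite[Theorem 6.4]{aw09}. It extends from continuous to Borel weights because both of its sides define measures in $(x,a,g)$. We obtain \eqref{e:var}, and also the bound $C\int_0^1\int|u|\,dA_B[g_a]\,da$ for the left side of \eqref{e:lip}. Finally $A_B[g+\phi](B)\le Cr^dM_B(\phi)$ by Lemma \ref{l:gauss}.
\end{proof}

\begin{lemma}\label{l:theta}
Under Assumption \ref{a:gen}, $\theta_\star(\ell)=-\mu_\star'(\ell)$ for almost every $\ell$, and $\theta_\star(\ell)>0$ for all large $\ell$.
\end{lemma}

\begin{proof}
By \eqref{e:T}, $R^{-d}\pi_{\Lambda_R}[f](\Lambda_R)\to\theta_\star(\ell)$, and by Lemma \ref{l:gauss} the left side is bounded uniformly in $\ell$. Taking $u$ constant in \eqref{e:var} gives $\mu_\star(\ell_1)-\mu_\star(\ell_2)=\int_{\ell_1}^{\ell_2}\theta_\star$. Given $J_0f=e$, the Hessian at $0$ is $-\ell\,\Cov[\nabla f(0)]/K(0)$ plus a Gaussian matrix whose law does not depend on $\ell$. For large $\ell$, local maxima therefore dominate \eqref{e:theta}.
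\end{proof}

\subsection{The norm of the covariance kernel}
For finite signed measures put
\[ \langle\gamma,K\gamma'\rangle=\iint K(x-y)\,\gamma(dx)\gamma'(dy),\qquad
\|\gamma\|^2=\sum_Q|\gamma|(Q)^2, \]
where $Q$ ranges over the cubes $v+[0,1)^d$, $v\in\Z^d$. We identify functions with densities, and then $\|\gamma\|\le\|\gamma\|_{L^2}$. Note that $\langle\gamma,K\gamma\rangle=\int|\hat\gamma|^2d\nu$. Define
\[ \lambda_R(K)=\sup\{\langle\gamma,K\gamma\rangle:\ \gamma\text{ is supported in }\Lambda_R,\ \|\gamma\|\le1\}. \]
This is increasing and subadditive in $\nu$, and $|\langle\gamma,K\gamma'\rangle|\le\lambda_R(K)\|\gamma\|\|\gamma'\|$ for measures on $\Lambda_R$.

\begin{lemma}\label{l:norm}
For $R\ge1$:
\begin{enumerate}
\item $\lambda_R(K)\le C\int_{|x|\le CR}\widetilde K$. In particular $\lambda_R(K)=o(R^d)$ if $K$ tends to zero.
\item If $\nu$ has density $\rho$, then $\lambda_R(K)\le C\sum_{v\in\Z^d}\sup_{v+[0,1]^d}\rho$.
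\item If $\nu$ is uniform on $\mathbb S^{d-1}$, then $\lambda_R(K)\le CR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split the double integral over pairs of unit cubes and use Young's inequality on $\Z^d$. Apply the same argument to $e^{iv\cdot x}K_0(x)$, where $K_0$ is a Schwartz kernel whose spectral density is at least $\ind_{[0,1]^d}$. This gives $\int_{v+[0,1]^d}|\hat\gamma|^2\le C\|\gamma\|^2$, and (2) follows.

The third item is a form of the trace inequality of Agmon and H\"ormander \cite{ah76}. Multiplying $\gamma$ by a smooth cut-off equal to one on $\Lambda_R$ gives $\hat\gamma=\hat\gamma*\psi_R$, where $\psi_R=R^d\psi(R\,\cdot)$ for a fixed Schwartz function $\psi$ with $|\psi|$ even. Hence $\int|\hat\gamma|^2d\nu\le C\int|\hat\gamma|^2\,(\nu*|\psi_R|)\,dk$. Since $\nu*|\psi_R|(k)\le CR(1+|k|)^{-d-1}$, we conclude by (2).
\end{proof}

\subsection{Smoothing by noise}\label{s:noise}
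Suppose that $f=f_1+h$, where $f_1$ and $h$ are independent centred stationary $C^3$ fields, $f_1$ satisfies Assumption \ref{a:gen}, and the covariance of $h$ tends to zero. We allow $h=0$. In this setting $K_1$ denotes the covariance of $f_1$. For $t\in[0,1)$ put $s=\sqrt{1-t^2}$, and let $f_1',f_1''$ be further independent copies of $f_1$. The fields
\[ g'=tf_1+sf_1'+h,\qquad g''=tf_1+sf_1''+h \]
both have the law of $f$, and they are independent given $(f_1,h)$.

Let $\pi_t$ and $A_t$ be the measures $\pi_{\Lambda_R}[g']$ and $A_{\Lambda_R}[g']$ computed conditionally on $(f_1,h)$. Their randomness comes from $(f_1,h)$, and $\bar\pi:=\E[\pi_t]=\pi_{\Lambda_R}[f]$ does not depend on $t$. In the interior of $\Lambda_R$, the density of $A_t$ is a stationary field $\bar\xi_t(x)$ that does not depend on $R$. Inserting the weight $\Delta(x,g')$ in its definition gives a stationary field $\xi_t(x)$, with $|\xi_t|\le C\bar\xi_t$ and $\E[\xi_t(x)]=\theta$.

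\begin{lemma}\label{l:two}
Let $\omega(t)=s^{-1}\log(2/s)$, which is integrable on $[0,1)$.
\begin{enumerate}
\item For every unit cube $Q$ we have $\E[A_t(Q)^2]\le C\omega(t)$, and also $\E[\bar\xi_t(0)^2]<\infty$. The constant depends only on the law of $f_1$ and on a bound for the variances of the second derivatives of $h$.
\item For fixed $t$, $\E\|\pi_t-\xi_t\ind_{\Lambda_R}\|^2=o(R^d)$, and hence $\|\bar\pi-\theta\ind_{\Lambda_R}\|^2=o(R^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ lie in a face $F$ of dimension $j$, with $|x-y|\le\sqrt d$. By conditional independence, the expected product of the densities of $A_t$ at $x$ and $y$ is
\begin{equation}\label{e:twopt}
\den_X(e,e)\,\E\big[|\det\nabla_F^2g'(x)|\,|\det\nabla_F^2g''(y)|\ \big|\ X=(e,e)\big],\qquad X=(J_x^Fg',J^F_yg'').
\end{equation}
We claim that
\begin{equation}\label{e:det}
\det\Cov[X]\ge c\,s^2(|x-y|+s)^{2j}.
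\end{equation}
Consider $z_0g'(x)+z_1\cdot\nabla_Fg'(x)+z_2\cdot(\nabla_Fg''(y)-\nabla_Fg'(x))$. By Lemma \ref{l:nd} and compactness, $f_1$ contributes at least $ct^2(z_0^2+|z_1|^2+|x-y|^2|z_2|^2)$ to its variance. The fields $f_1',f_1''$ contribute at least $cs^2(z_0^2+|z_1|^2+|z_2|^2)$. So the covariance determinant of $(J^F_xg',\nabla_Fg''(y))$ is at least $c(|x-y|+s)^{2j}$. Given this vector, $g''(y)$ has variance at least $s^2K_1(0)$, because $f_1''(y)$ is independent of $\nabla f_1''(y)$. This proves \eqref{e:det}.

By Lemma \ref{l:gauss}, \eqref{e:twopt} is at most $Cs^{-1}(|x-y|+s)^{-j}$. Taking $x=y$, or integrating over $(F\cap Q)^2$ and applying the triangle inequality over the faces, gives (1).

For (2), fix $L\ge1$. By (1), the cubes within distance $L$ of $\partial\Lambda_R$ contribute $O(LR^{d-1})$. On the other cubes, \eqref{e:T} bounds the density of $|\pi_t-\xi_t|$ by $C\bar\xi_t^L$, where $\bar\xi^L_t$ is $\bar\xi_t$ with the weight $\ind\{T(x,g')\ge L\}$ inserted. This field is stationary, and $\E[\bar\xi_t^L(0)^2]\to0$ as $L\to\infty$ by dominated convergence. The last assertion follows from Jensen's inequality.
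\end{proof}

\section{Proof of the CLT}\label{s:clt}

\subsection{A conditional CLT}
We keep the setting of Section \ref{s:noise}, and write $\lambda_R=\lambda_R(K_1)$ and $F_R=N_R-\E[N_R\,|\,h]$. Chaos projections refer to the pair $(f_1,h)$; on functionals of $f$ they agree with those of $f$. See \cite{np12} for the facts from Malliavin calculus used below.

\begin{proposition}\label{p:cond}
The following hold.
\begin{enumerate}
\item With $C$ depending only on the quantities in Lemma \ref{l:two}(1),
\begin{align*}
\E[F_R^2]&=\int_0^12t\,\E\langle\pi_t,K_1\pi_t\rangle\,dt\le C\lambda_RR^d,\\
\E[(\Pi_{\ge2}F_R)^2]&=\int_0^12t\,\E\langle\pi_t-\bar\pi,K_1(\pi_t-\bar\pi)\rangle\,dt .
\end{align*}
\item Up to an error $o(\lambda_RR^d)$, we may replace $\pi_t$ by $\xi_t\ind_{\Lambda_R}$ and $\bar\pi$ by $\theta\ind_{\Lambda_R}$ in these formulae. The resulting integrands are at most $C\omega(t)\lambda_RR^d$.
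\item If $V_R\ge c\lambda_RR^d$ for large $R$, then for every $y\in\R$,
\[ \E\Big|\,\E\big[e^{iyF_R/\sqrt{V_R}}\,\big|\,h\big]-e^{-y^2\E[F_R^2]/(2V_R)}\Big|\to0 . \]
\end{enumerate}
\end{proposition}

\begin{proof}
Freeze $h$. Let $D$ be the Malliavin derivative with respect to $f_1$, and let $P_t$ be the operator that multiplies the $m$-th chaos of $f_1$ by $t^m$. By Mehler's formula, $P_tN_R=\E[N(\Lambda_R,g')\,|\,f_1,h]$. This lies in the domain of $D$, and \eqref{e:var} identifies its directional derivatives:
\[ DP_tF_R=t\,K_1*\pi_t . \]
The Cameron--Martin inner product of $K_1*\gamma$ and $K_1*\gamma'$ is $\langle\gamma,K_1\gamma'\rangle$. If $v_m$ is the second moment of the $m$-th chaos component of $F_R$, it follows that $t^2\E\langle\pi_t,K_1\pi_t\rangle=\sum_mmt^{2m}v_m$. Hence
\begin{equation}\label{e:tau}
\E[(P_\tau F_R)^2]=\int_0^\tau2t\,\E\langle\pi_t,K_1\pi_t\rangle\,dt,\qquad0\le\tau\le1.
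\end{equation}
Subtracting $\Pi_1F_R=\int f_1\,d\bar\pi$ from $F_R$ replaces $\pi_t$ by $\pi_t-\bar\pi$. Items (1) and (2) now follow from Lemma \ref{l:two} and dominated convergence.

For (3), note that $(1-\tau^m)^2\le1-\tau^{2m}$. By \eqref{e:tau},
\[ \E[(F_R-P_\tau F_R)^2]\le\E[F_R^2]-\E[(P_\tau F_R)^2]\le C\lambda_RR^d\int_\tau^1\omega . \]
So it is enough to prove (3) with $G=P_\tau F_R$ in place of $F_R$, for fixed $\tau<1$. Gaussian integration by parts gives $\E[G\psi(G)\,|\,h]=\E[\Gamma\psi'(G)\,|\,h]$ for smooth Lipschitz $\psi$, where
\[ \Gamma=\Big\langle DG,\int_0^1DP_aG\,\frac{da}a\Big\rangle=\tau\int_0^\tau\langle\pi_\tau,K_1\pi_t\rangle\,dt,\qquad\E[\Gamma]=\E[G^2]. \]
Thus $\frac{d}{dy}\E[e^{iyG}|h]=-y\,\E[\Gamma e^{iyG}|h]$, and so
\[ \big|\E[e^{iyG}\,|\,h]-e^{-y^2\E[G^2]/2}\big|\le\tfrac12y^2\,\E\big[|\Gamma-\E\Gamma|\ \big|\ h\big]. \]
By dominated convergence, it remains to show for fixed $t\le\tau$ that $\langle\pi_\tau,K_1\pi_t\rangle$ differs from its mean by $o(\lambda_RR^d)$ in $L^1$.

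By Lemma \ref{l:two}(2) we may replace $\pi_\tau,\pi_t$ by $\xi_\tau\ind_{\Lambda_R},\xi_t\ind_{\Lambda_R}$. Next approximate $\xi_\tau(0)$ and $\xi_t(0)$ in $L^2$, to within $\delta$, by bounded smooth functions of finitely many values of $f_1$ and $h$, with bounded gradients. Translating these gives stationary fields $\zeta,\zeta'$. At a cost of $C\delta\lambda_RR^d$ in $L^1$, we are left with $U=\langle\zeta\ind_{\Lambda_R},K_1\zeta'\ind_{\Lambda_R}\rangle$.

Let $u=(u_1,u_2)$ be a unit vector in the Cameron--Martin space of $(f_1,h)$. For large $R$,
\[ |\partial_uU|\le C_\delta\lambda_RR^{d/2}\|u\|_{L^2(\Lambda')}, \]
where $\Lambda'$ is the cube of side $2R$ concentric with $\Lambda_R$. By duality and Lemma \ref{l:norm}(1), $\|u\|_{L^2(\Lambda')}^2\le C\lambda_{2R}(K)=o(R^d)$. The Gaussian Poincar\'e inequality gives $\Var[U]=o(\lambda_R^2R^{2d})$. Letting $\delta\to0$ completes the proof.
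\end{proof}

To evaluate the integrands in (2) we use the following identity. If $\zeta$ is a stationary field with $\E[\zeta(0)\zeta(x)]=\int e^{ik\cdot x}\nu_\zeta(dk)$, and $K'$ is a covariance with spectral measure $\nu'$, then
\begin{equation}\label{e:spec}
\E\langle\zeta\ind_{\Lambda_R},K'\zeta\ind_{\Lambda_R}\rangle=\iint|\widehat{\ind_{\Lambda_R}}(k-k')|^2\,\nu'(dk)\,\nu_\zeta(dk').
\end{equation}
Here $(2\pi R)^{-d}|\widehat{\ind_{\Lambda_R}}|^2$ is an approximate identity. We also recall that if $\zeta$ is the stationary field generated by an element of the $m$-th chaos, then $\nu_\zeta\ll\nu^{*m}$. This is immediate from the spectral representation of multiple Wiener integrals.

\subsection{Application to the component count}
Suppose that Assumption \ref{a:clt} holds. Since $\rho_2$ has compact support, we may take $2<p\le3$. For $b\ge0$, let $h^b$ be a field with spectral density $(\rho_2-b)_+$. We realise all these fields as summands of $f$, with independent increments in $b$ and with $f-h^b$ independent of $(h^{b'})_{b'\ge b}$. They are band-limited, and so smooth. The next bound is proved in Section \ref{s:large}.

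\begin{proposition}\label{p:long}
For all $b,R\ge1$,
\[ \Var\big[\Pi_{\ge2}\E[N_R\,|\,h^b]\big]\le Cb^{-(p-2)/2}R^d . \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:clt}, given Proposition \ref{p:long} and Theorem \ref{t:pos}]
Fix $b\ge1$, and take $h=h^b$ and $f_1=f-h^b$. The spectral density $\rho^b=\rho_1+\min\{\rho_2,b\}$ of $f_1$ is bounded, and $\lambda_R\le C_b$ by Lemma \ref{l:norm}. We have the orthogonal decomposition
\[ N_R-\E[N_R]=F_R+G_1+G_2,\qquad G_1=\Pi_1\E[N_R|h],\quad G_2=\Pi_{\ge2}\E[N_R|h]. \]
By Theorem \ref{t:pos}, $V_R:=\Var[N_R]\ge cR^d$ for large $R$. The variable $G_1$ is Gaussian and $h$-measurable, so Proposition \ref{p:cond}(3) gives
\[ \E\big[e^{iy(F_R+G_1)/\sqrt{V_R}}\big]=\exp\big(-\tfrac12y^2(1-\E[G_2^2]/V_R)\big)+o(1). \]
By Proposition \ref{p:long}, $\E[G_2^2]/V_R\le Cb^{-(p-2)/2}$. Letting $R\to\infty$ and then $b\to\infty$ proves the CLT.

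Since $\nu$ is absolutely continuous, so is the spectral measure $\nu_t$ of $\xi_t-\theta$. By \eqref{e:spec} and Proposition \ref{p:cond}(2),
\[ R^{-d}\,\E[(\Pi_{\ge2}F_R)^2]\to(2\pi)^d\int_0^12t\int\rho^b\,d\nu_t\,dt<\infty . \]
The left side differs from $R^{-d}\Var[\Pi_{\ge2}N_R]$ by $R^{-d}\E[G_2^2]\le Cb^{-(p-2)/2}$. As $b$ is arbitrary, $R^{-d}\Var[\Pi_{\ge2}N_R]$ has a finite limit $\sigma^2$, and $\sigma>0$ by Theorem \ref{t:pos}. Finally, $\Var[\Pi_1N_R]=\langle\bar\pi,K\bar\pi\rangle$. If $\rho$ is bounded then $\lambda_R(K)\le C$, and the last assertion follows from Lemma~\ref{l:two}(2).
\end{proof}

\subsection{Positivity of the limiting variance}
The idea is that, as $t\to1$, the field $\xi_t$ develops tall thin peaks at local maxima, so it cannot avoid an open set of frequencies.

\begin{proof}[Proof of Theorem \ref{t:pos}]
Take $h=0$. Choose a non-zero even $\rho_0\in C_c^\infty$ with $0\le\rho_0\,dk\le\nu$, and let $K_0$ be the associated Schwartz covariance. Let $\nu_t$ be the spectral measure of $\xi_t-\theta$. In the second formula of Proposition \ref{p:cond}(1), replacing $K$ by $K_0$ gives a lower bound. Since $\lambda_R(K_0)\le C$, Lemma \ref{l:two}(2), \eqref{e:spec} and Fatou's lemma give
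\[ \liminf_{R\to\infty}R^{-d}\,\Var[\Pi_{\ge2}N_R]\ge(2\pi)^d\int_0^12t\int\rho_0\,d\nu_t\,dt . \]
Let $\eta_t$ be $\bar\xi_t$ with the weight $\ind\{\nabla^2g'(x)\text{ is negative definite}\}$ inserted, and put
\[ I(t)=\int K_0(x)\,\E[\eta_t(0)\xi_t(x)]\,dx . \]
If $\int\rho_0\,d\nu_t=0$, then $K_0*(\xi_t-\theta)=0$ almost surely. In that case $I(t)=\theta\,\E[\eta_t(0)]\int K_0$, a number that does not depend on $t$. It therefore suffices to show that $I(t)\to\infty$ as $t\to1$.

Since $\Delta=1$ at local maxima, $\xi_t\ge\eta_t-C(\bar\xi_t-\eta_t)$. Let $\delta\le1$ be so small that $K_0\ge K_0(0)/2$ on $\{|x|\le\delta\}$. Write $H'=\nabla^2g'(0)$ and $H''=\nabla^2g''(x)$. Each expectation below is given by \eqref{e:twopt} with the relevant indicators inserted.

\textbf{Distant points.} For $|x|\ge\delta$ and $t\ge1/2$, the covariance determinant of $(J_0g',J_xg'')$ is at least $c_\delta$. This follows from Lemma \ref{l:nd} and the decay of $K$ and its derivatives. So these $x$ contribute $O_\delta(1)$ to $I(t)$.

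\textbf{Nearby points of different types.} If $H'$ is negative definite and $H''$ is not, some matrix on the segment between them is singular. Hence $|\det H'|\le C|H'-H''|(|H'|+|H''|)^{d-1}$. The entries of $H'-H''$ have standard deviation at most $C(|x|+s)$. By \eqref{e:det} and Lemma \ref{l:gauss},
\[ \int_{|x|\le\delta}\E[\eta_t(0)(\bar\xi_t-\eta_t)(x)]\,dx\le Cs^{-1}\int_{|x|\le\delta}(|x|+s)^{1-d}dx\le C\delta/s . \]

\textbf{Nearby maxima.} Put $x=sz$ with $z$ fixed. As $t\to1$,
\[ \Big(J_0g',\frac{J_{sz}g''-J_0g'}s,H',H''\Big)\to\big(J_0f,\ \partial_zJ_0f+J_0(f_1''-f_1'),\ \nabla^2f(0),\ \nabla^2f(0)\big) \]
in $L^2$. The first three blocks of the limit are jointly non-degenerate by Lemma \ref{l:nd}. So $s^{d+1}\E[\eta_t(0)\eta_t(sz)]$ has a positive limit, and by Fatou's lemma $\int_{|x|\le s}\E[\eta_t(0)\eta_t(x)]\,dx\ge c/s$ for small $s$.

Altogether $I(t)\ge(c-C\delta)/s-C_\delta$ for small $s$, with $c,C$ independent of $\delta$. Choosing $\delta$ small completes the proof.
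\end{proof}

\subsection{Slower decay of correlations}
Here we take $h=0$. In both proofs the CLT follows from the variance asymptotics by Proposition \ref{p:cond}(3), with $V_R=\Var[N_R]$.

\begin{proof}[Proof of Theorem \ref{t:rv}]
Let $S_R=\iint_{\Lambda_R^2}K(x-y)\,dxdy$. By Karamata's theorem and Lemma~\ref{l:norm}(1), $S_R\asymp R^{2d-\beta}L(R)$ and $\lambda_RR^d\le CS_R$ for large $R$. Since $K$ tends to zero, $f$ is mixing, so the bounded function $\E[\xi_t(0)\xi_t(x)]$ tends to $\theta^2$ as $|x|\to\infty$. As $K$ is eventually positive and not integrable,
\[ \E\langle\xi_t\ind_{\Lambda_R},K\xi_t\ind_{\Lambda_R}\rangle=\iint_{\Lambda_R^2}K(x-y)\,\E[\xi_t(x)\xi_t(y)]\,dxdy=(\theta^2+o(1))S_R . \]
Now apply Proposition \ref{p:cond}(2) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mono}]
Here $\lambda_R\le CR$, and $c_d$ exists because
\[ K(x)^2=C|x|^{1-d}\big(\cos^2(|x|-(d-1)\pi/4)+o(1)\big). \]
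The variable $\xi_t(0)$ is invariant under rotations of $f$, so its first chaos component is a multiple of $f(0)$. Since $f-tg'$ is independent of $g'$, and the conditioning that defines $\xi_t(0)$ fixes $g'(0)=\ell$, we have $\E[f(0)\xi_t(0)]=t\ell\theta$. Hence $\xi_t=t\ell\theta f+\zeta$, where $\zeta$ has no first chaos component, and
\[ \E\langle\xi_t\ind_{\Lambda_R},K\xi_t\ind_{\Lambda_R}\rangle=t^2\ell^2\theta^2\iint_{\Lambda_R^2}K(x-y)^2dxdy+\E\langle\zeta\ind_{\Lambda_R},K\zeta\ind_{\Lambda_R}\rangle . \]

We claim that the last term is $o(R^{d+1})$. For $m\ge2$ the measure $\nu^{*m}$ is absolutely continuous, so $\nu_\zeta$ gives no mass to $\mathbb S^{d-1}$. The inner integral $\int|\widehat{\ind_{\Lambda_R}}(k-k')|^2\nu(dk)$ in \eqref{e:spec} is at most $C\lambda_RR^d\le CR^{d+1}$ for all $k'$. For $|k'|\ne1$, write $\ind_{[0,1]^d}=\chi+\chi'$ with $\chi\in C_c^\infty((0,1)^d)$ and $\|\chi'\|_{L^2}\le\delta$. The contribution of $\chi(\cdot/R)$ to the inner integral tends to zero, and that of $\chi'(\cdot/R)$ is at most $C\delta^2R^{d+1}$. The claim follows by dominated convergence. We conclude by Proposition \ref{p:cond}(2), since $\int_0^12t^3dt=1/2$.
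\end{proof}

\section{Analysis of large components}\label{s:large}

In this section we prove Proposition \ref{p:long}. By \eqref{e:ls} we may take $\star=\ES$.

\subsection{Reduction to a bound on two derivatives}
By the third item of Assumption \ref{a:clt}, there is a real even Schwartz function $q$ such that $\hat q$ has compact support, $\hat q$ equals a positive constant on the support of $\rho_2$, and $q*W$ has spectral density at most $\rho_1/2$. We may then write
\[ f=g+q*W+h^0 \]
with independent summands, where $g$ satisfies Assumption \ref{a:gen}.

Subdivide $\Lambda_R$ dyadically until the cubes have side in $[1,2)$. Call these last cubes \emph{cells}, and let $\mathcal D_r$ be the generation of cubes with side $r$. For $B\in\mathcal D_r$, let $X_B$ count the components that lie in the interior of $B$ but not in the interior of one of its children. Then $N_R=\sum_r\sum_{B\in\mathcal D_r}X_B$. Put
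\[ \Phi_B(\phi)=\E[X_B(g+q*W+\phi)],\qquad w_B(x)=(1+\dist(x,B)/r)^{-d-1}. \]

\begin{lemma}\label{l:der}
For every $\eps>0$ there is $C_\eps$ such that, for all $B\in\mathcal D_r$, $\phi\in C^3(\R^d)$, $v\in L^2(\R^d)$ and $m\in\{1,2\}$,
\[ \big|\partial_{q*v}^m\Phi_B(\phi)\big|\le C_\eps\,r^{\eps+(d-1)(2-m)/2}\,M_B(\phi)\Big(\int v^2w_B\Big)^{m/2}. \]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:long}, given Lemma \ref{l:der}]
We have $\E[N_R\,|\,h^0]=\sum_rG_r$, where $G_r=\sum_{B\in\mathcal D_r}\Phi_B(h^0)$. Write $M_B=M_B(h^0)$, and note that $\E[M_B^2]\le C_\eps r^\eps$ and $\sum_{B\in\mathcal D_r}w_B\le C$. Below, $\eps>0$ is arbitrarily small and may change from line to line.

If $u\in L^2$ has Fourier transform supported in the support of $\rho_2$, then $u$ is a fixed multiple of $q*u$. By Lemma \ref{l:der} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:derG}
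|\partial_uG_r|^2\le Cr^{d-1+\eps}\Big(\sum_BM_B^2\Big)\|u\|_{L^2}^2,\qquad
|\partial_u^2G_r|\le\int u^2\Omega,\qquad\Omega:=Cr^\eps\sum_BM_Bw_B .
\end{equation}
Such functions $u$ are dense in the Cameron--Martin spaces of $h^b$ and of $h^0-h^b$.

The field $h^0-h^b$ has spectral density at most $b$, so the unit vectors of its Cameron--Martin space satisfy $\|u\|_{L^2}^2\le Cb$. As $|\mathcal D_r|=(R/r)^d$, the Poincar\'e inequality and \eqref{e:derG} give
\begin{equation}\label{e:first}
\E\big[\Var[G_r\,|\,h^b]\big]\le Cb\,r^{-1+\eps}R^d .
\end{equation}

Next let $K_b$ be the covariance of $h^b$, so that $\|K_b\|_{L^2}^2\le C\int_{\rho_2>b}\rho_2^2\le Cb^{2-p}$. On the Cameron--Martin space of $h^b$, the form $u\mapsto\int u^2\Omega$ has squared Hilbert--Schmidt norm
\[ \iint K_b(x-y)^2\,\Omega(x)\Omega(y)\,dxdy\le\|K_b\|_{L^2}^2\|\Omega\|_{L^2}^2 . \]
A symmetric form dominated by it in absolute value has no larger Hilbert--Schmidt norm, as one sees by diagonalising the former on finite-dimensional subspaces. Moreover $\E\|\Omega\|_{L^2}^2\le Cr^\eps R^d$. The inequality $\Var[\Pi_{\ge2}G]\le\frac12\E\|D^2G\|_{\mathrm{HS}}^2$ and Jensen's inequality now give
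\begin{equation}\label{e:second}
\Var\big[\Pi_{\ge2}\E[G_r\,|\,h^b]\big]\le Cb^{2-p}r^\eps R^d .
\end{equation}

We use \eqref{e:second} as it stands when $r\le b^2$. When $r>b^2$, put $b'=\sqrt r$. By orthogonality, and \eqref{e:first} and \eqref{e:second} at $b'$,
\begin{align*}
\Var\big[\Pi_{\ge2}\E[G_r|h^b]\big]&\le\E\big[\Var[G_r|h^{b'}]\big]+\Var\big[\Pi_{\ge2}\E[G_r|h^{b'}]\big]\\
&\le Cr^\eps\big(r^{-1/2}+r^{-(p-2)/2}\big)R^d .
\end{align*}
Since $p\le3$, in both cases the bound is at most
\[ Cr^\eps\max\{b,\sqrt r\}^{2-p}R^d\le Cb^{-(p-2)/2}\,r^{\eps-(p-2)/4}R^d . \]
Take $\eps<(p-2)/4$ and sum the square roots over the dyadic scales $r$.
\end{proof}

\subsection{Bound on the derivatives}
By the Cameron--Martin formula,
\begin{equation}\label{e:cm}
\partial^m_{q*v}\Phi_B(\phi)=\E[X_B(g+q*W+\phi)\,H_m(v)],
\end{equation}
where $H_1(v)=W(v)$ and $H_2(v)=W(v)^2-\|v\|_{L^2}^2$. We shall let each component see only the noise near itself, and then show that this noise has an exponential tail even after summing over all components.

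We need one counting bound. Let $B'\subset B$ be a $j$-dimensional box with sides at most $L$, where $L\ge1$. Every excursion component meeting $B'$ contains a stratified critical point of the restriction of the field to $B'$. By the Kac--Rice formula,
\begin{equation}\label{e:count}
\E\big[\#\{\text{components of }\{g+\phi\ge\ell\}\text{ meeting }B'\}\big]\le CL^jM_B(\phi).
\end{equation}
Unless $B$ is a cell, each component counted by $X_B$ meets one of the $d$ hyperplanes bisecting $B$. In all cases, therefore,
\begin{equation}\label{e:surface}
\E[X_B(g+\phi)]\le Cr^{d-1}M_B(\phi).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:der}]
Let $L=r^\eps$ with $\eps\in(0,1)$. It suffices to prove the lemma with $r^{C\eps}$ in place of $r^\eps$. Put $q_L=q\chi(\cdot/L)$, where $\chi$ is smooth, supported in the unit ball, and equal to one near the origin. Write $S^L$ for the $L$-neighbourhood of a set $S$. Every $L^n$ norm of $M_B(\phi+q_{L'}*W)$ is at most $C_{n,\eps}r^\eps M_B(\phi)$, uniformly in $L'\ge1$. We abbreviate $\bar M=r^\eps M_B(\phi)$.

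\textbf{Step 1: truncation.} Let $\Psi(\phi)=\E[X_B(g+\phi)]$, $L_n=2^nL$, and
\[ Y_n=\Psi(\phi+q_{L_{n+1}}*W)-\Psi(\phi+q_{L_n}*W). \]
The count $X_B$ is a signed sum of at most $2^d+1$ counts in cubes, so $\Psi$ satisfies the Lipschitz bound \eqref{e:lip}. As $q$ is Schwartz, $\|Y_n\|_{L^2}\le C_\alpha r^{2d}L_n^{-\alpha}\bar M$ for every $\alpha$. Taking $\alpha$ large gives $\|Y_n\|_{L^2}\le C2^{-n(d+2)}\bar M$.

The variable $Y_n$ depends only on the noise in $B^{L_{n+1}}$, so in $\E[Y_nH_m(v)]$ we may restrict $v$ to that set. There $w_B\ge c2^{-n(d+1)}$. Hence
\[ \sum_{n\ge0}|\E[Y_nH_m(v)]|\le C\bar M\Big(\int v^2w_B\Big)^{m/2}. \]
We may therefore replace $q$ by $q_L$ on the right of \eqref{e:cm}. After doing so we may assume that $v$ is supported in $B^L$, where $w_B\ge c$, and that $\|v\|_{L^2}=1$. Put $\tilde g=g+q_L*W+\phi$.

\textbf{Step 2: expansion over components.} For a union $S$ of closed cells, let $X_S$ be the number of components counted by $X_B(\tilde g)$ for which $S$ is exactly the union of the cells that they meet. Such a component lies in the interior of $S$. So $X_S$ is determined by $\tilde g|_S$, and hence by $g$ and the noise in $S^L$. Put
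\[ \sigma_S=\|v\ind_{S^L}\|_{L^2},\qquad Z_S=W(v\ind_{S^L})/\sigma_S, \]
with $Z_S=0$ if $\sigma_S=0$. For a family of random variables $(U_S)$ write $\mathbf E[U_S]=\sum_S\E[X_SU_S]$. Integrating out the noise outside $S^L$ in each term gives
\begin{equation}\label{e:expand}
\E[X_B(\tilde g)H_1(v)]=\mathbf E[\sigma_SZ_S],\qquad\E[X_B(\tilde g)H_2(v)]=\mathbf E[\sigma_S^2(Z_S^2-1)].
\end{equation}
If $y\in S^L$, then the component meets a cube of side $CL$ centred at $y$. So \eqref{e:surface} and \eqref{e:count} give
\begin{equation}\label{e:mass}
\mathbf E[1]\le Cr^{d-1}\bar M,\qquad\mathbf E[\sigma_S^2]=\int v(y)^2\,\mathbf E[\ind_{y\in S^L}]\,dy\le CL^d\bar M .
\end{equation}

\textbf{Step 3: change of measure.} Let $a\in\R$. The weight $\exp(a\sigma_SZ_S-a^2\sigma_S^2/2)$ shifts the noise by $av\ind_{S^L}$. On $S$ this shifts $\tilde g$ by $a\,q_L*v$, a function that does not depend on $S$. We can therefore sum over $S$ again. Since $\|q_L*v\|_{C^2}\le C$, \eqref{e:surface} gives
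\[ \mathbf E\big[e^{a\sigma_SZ_S-a^2\sigma_S^2/2}\big]=\E[X_B(\tilde g+a\,q_L*v)]\le Cr^{d-1}(1+|a|)^d\bar M . \]
For $n\ge0$ let $\mathcal S_n=\{S:2^{-n}\le\sigma_S<2^{1-n}\}$. Taking $a=\pm2^n$ yields
\[ \mathbf E\big[e^{|Z_S|}\ind_{\mathcal S_n}\big]\le C2^{nd}r^d\bar M . \]
Put $T_n=2\log(2^{n(d+1)}r^d)$. Since $z^2\le T_n^2+Ce^{|z|-T_n/2}$ for all $z$,
\[ \mathbf E[\sigma_S^2Z_S^2]\le\sum_{n\ge0}T_n^2\,\mathbf E[\sigma_S^2\ind_{\mathcal S_n}]+C\bar M\sum_{n\ge0}2^{-n}. \]
If $2^n\le r^d$ then $T_n\le C\log(2r)$. If $2^n>r^d$ then $T_n^2\sigma_S^2\le Cr^{-d}$ on $\mathcal S_n$. By \eqref{e:mass},
\[ \mathbf E[\sigma_S^2(Z_S^2+1)]\le CL^d\log^2(2r)\,\bar M\le Cr^{C\eps}M_B(\phi). \]
In view of \eqref{e:expand}, this is the case $m=2$. The case $m=1$ follows from \eqref{e:mass} and $|\mathbf E[\sigma_SZ_S]|^2\le\mathbf E[1]\,\mathbf E[\sigma_S^2Z_S^2]$.
\end{proof}

\section{Failure of the CLT}\label{s:sharp}

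In this section we prove Theorem \ref{t:sharp}. We work at a high level, where components are small, and add weak oscillating fields at a sparse sequence of scales. The oscillation suppresses the linear response of the count and leaves the quadratic one, which is not Gaussian. This is the mechanism of the classical non-central limit theorems \cite{dm79}.

Fix $\star=\ES$ and $\beta\in(0,d/2)$. Let $q\ge0$ be smooth, even and supported in the unit ball, with $\int q=1$, and put $g_0=q*W$. Let $\Arm_m(g,\ell')$ be the event that $\{g\ge\ell'\}$ joins $[0,1]^d$ to $\{|x|=m\}$. We call $g$ \emph{admissible} (at level $\ell$) if it is the sum of $g_0$ and an independent centred stationary $C^\infty$ Gaussian field with compactly supported covariance, and if for some $\ell'<\ell$,
\begin{equation}\label{e:arm}
\P[\Arm_m(g,\ell')]=O(m^{-\alpha})\qquad\text{for every }\alpha .
\end{equation}

\subsection{Second-order expansion of the mean}
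Let $\mu_g$ denote the function $\mu_\ES$ for the field $g$. In the next lemma, norms of $v$ and $\nabla v$ are suprema over $[-1,R+1]^d$.

\begin{lemma}\label{l:taylor}
Let $g$ be admissible. Then $\mu_g$ is $C^2$ near $\ell$. Moreover, there is $\psi_R$ with $\|\psi_R\|_{L^2}^2\le CR^d$ such that, for $v\in C^1$ with $\|v\|\le\ell-\ell'$,
\begin{multline*}
\E[N(\Lambda_R,g+q*v)]=\E[N(\Lambda_R,g)]+\int v\psi_R+\frac{\mu_g''(\ell)}2\sum_{x\in\Z^d\cap\Lambda_R}v(x)^2\\
+O\big(R^d(\|v\|^3+\|v\|\|\nabla v\|+\|v\|^2/R)\big).
\end{multline*}
\end{lemma}

\begin{proof}
Root each bounded excursion component at the lexicographically first point where the field attains its maximum on it. For $x\in\Z^d$ and $m\ge0$, let $X_{x,m}$ count the components with diameter in $[m,m+1)$ and root in $x+[0,1)^d$. Let $X^R_{x,m}$ count those in the interior of $\Lambda_R$. Both counts depend only on the field within distance $m+C$ of $x$, and both are bounded by the number of critical points in $x+[0,1]^d$.

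By the third moment bound of \cite[Theorem 1.6 and Remark 4.3]{bmm24}, the number of critical points of $g_0+\phi$ in a unit cube has third moment at most $C(1+\|\phi\|_{C^4})^{3d}$. By using a cut-off, the norm may be taken on a neighbourhood of the cube. Together with \eqref{e:arm} and H\"older's inequality, this shows that the counts, evaluated at $g+q*v$ with $|v|\le\ell-\ell'$, have $L^2$ norms $O((1+m)^{-\alpha})$ for every $\alpha$. The Cameron--Martin formula then bounds the derivatives of their means in directions $v_1,\dots,v_j$, $j\le3$, by
\begin{equation}\label{e:loc}
C_\alpha(1+m)^{-\alpha}\prod_{i\le j}\ \sup_{|y-x|\le m+C}|v_i(y)| .
\end{equation}
For $X^R_{x,m}$ only $y\in[-1,R+1]^d$ is relevant. Constants are fixed by convolution with $q$, so the series $\mu_g(\ell-a)=\sum_m\E[X_{0,m}(g+a)]$ can be differentiated twice term by term near $a=0$.

Now expand each term of $\sum_{x,m}\E[X^R_{x,m}(g+q*v)]$ to second order in $v$. By \eqref{e:loc} the remainders sum to $O(R^d\|v\|^3)$. The linear terms sum to $\int v\psi_R$, where $\psi_R=q*\pi_{\Lambda_R}[g]$ is bounded and supported in $[-1,R+1]^d$. In the quadratic terms, the pairs $(x,m)$ with $\dist(x,\partial\Lambda_R)\le m+C$ contribute $O(R^{d-1}\|v\|^2)$. For the other pairs $X^R_{x,m}=X_{x,m}$, and replacing $v$ by the constant $v(x)$ costs $O(R^d\|v\|\|\nabla v\|)$ in total.
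\end{proof}

\subsection{Adding one scale}
Let $\zeta_1,\zeta_2$ be independent copies of $g_0$, independent of everything else. For $k\in\R^d$ and $a=R^{-\beta/2}$, define the stationary fields
\[ v_R(x)=a\big(\zeta_1(x/R)\cos(k\cdot x)+\zeta_2(x/R)\sin(k\cdot x)\big),\qquad h_R=q*v_R . \]
Let $Y=\int_{[0,1]^d}(\zeta_1^2+\zeta_2^2)$. It is non-negative and not constant, so it is not Gaussian.

\begin{lemma}\label{l:step}
Let $g$ be admissible with $\mu_g''(\ell)\ne0$. One can choose $k=k(R)\in[R^{-1/2},2R^{-1/2}]^d$ so that, as $R\to\infty$,
\[ \frac{N(\Lambda_R,g+h_R)-\E[N(\Lambda_R,g)]}{\mu_g''(\ell)\,a^2R^d/4}\xrightarrow{d}Y . \]
For large $R$, the field $g+h_R$ is admissible and $\mu_{g+h_R}''(\ell)\ne0$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:cond}(1) with $f_1=g$, the count differs from its conditional mean given $v_R$ by $O(R^{d/2})$ in $L^2$. This is $o(a^2R^d)$ because $\beta<d/2$. We apply Lemma \ref{l:taylor} to the conditional mean.

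In probability, $\|v_R\|=O(a)$ and $\|\nabla v_R\|=O(aR^{-1/2})$, so the error term is $o(a^2R^d)$. Averaged over $k\in[R^{-1/2},2R^{-1/2}]^d$, the spectral density of $v_R$ is at most $Ca^2R^{d/2}$. Hence for some such $k$,
\[ \E\Big[\Big(\int v_R\psi_R\Big)^2\Big]\le Ca^2R^{3d/2}=o(a^4R^{2d}). \]
Finally $a^{-2}R^{-d}\sum_xv_R(x)^2\to Y/2$, by the Riemann--Lebesgue lemma, since $k\to0$ and $R|k|\to\infty$. This proves the convergence.

Fix $\ell''\in(\ell',\ell)$. By the Borell--TIS inequality,
\[ \P[\Arm_m(g+h_R,\ell'')]\le\P[\Arm_m(g,\ell')]+Cm^de^{-cR^\beta}. \]
For $m\le R^2$ this is $O(m^{-\alpha})$, uniformly in $R$. In particular, the probability that $\{g+h_R\ge\ell''\}$ joins a given cube of side $R$ to distance $R$ tends to zero. The field $g+h_R$ has range $O(R)$. For large $R$, a Peierls argument on these cubes therefore bounds the arm probability by $Ce^{-cm/R}\le Ce^{-c\sqrt m}$ when $m>R^2$.

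So \eqref{e:arm} holds for $g+h_R$ at level $\ell''$, uniformly in large $R$, and hence so does \eqref{e:loc}. Since $v_R\to0$ locally, the Cameron--Martin formula shows that each term of the series for $\mu''_{g+h_R}(\ell)$ converges to the corresponding term for $g$. By dominated convergence, $\mu''_{g+h_R}(\ell)\to\mu_g''(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
By a Peierls argument, $g_0$ is admissible at all high levels. By Lemma \ref{l:theta}, the non-negative function $\mu_{g_0}$ is eventually strictly decreasing, so it is not eventually affine. Fix a high level $\ell$ with $\mu_{g_0}''(\ell)\ne0$.

Apply Lemma \ref{l:step} repeatedly, with independent fields, to define $g_n=g_{n-1}+h_{R_n}$. We take $R_n\ge2R_{n-1}$ so large that an affine image of $N(\Lambda_{R_n},g_n)$ is within L\'evy distance $1/n$ of $Y$. The sum $f=g_0+\sum_nh_{R_n}$ is a $C^\infty$ field. By \eqref{e:lip}, applied to $g_0$ conditionally on the other summands,
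\[ \E|N(\Lambda_{R_n},f)-N(\Lambda_{R_n},g_n)|\le CR_n^d\sum_{j>n}R_j^{-\beta/2}. \]
This tends to zero if $R_n$ grows fast enough. The counts are integers, so affine images of $N(\Lambda_{R_n},f)$ converge in law to $Y$. By the convergence of types theorem, no affine normalisation converges to $Z$.

The covariance of $h_R$ is at most $CR^{-\beta}\ind_{|x|\le4R}$ in absolute value, so $|K(x)|\le C(1+|x|)^{-\beta}$. Its spectral density $\rho_{(R)}$ satisfies $\|\rho_{(R)}\|_{L^p}\le CR^{d(1-1/p)-\beta}$, which is summable along $R_n$ when $p<d/(d-\beta)$. Choose $\delta>0$ with $|\hat q|\ge1/2$ on $\{|k|\le2\delta\}$. For large $R$ we have $\rho_{(R)}\le CR^{-1}|\hat q|^2$ on $\{|k|>\delta\}$. So we may take $\rho_2=\ind_{|k|\le\delta}\sum_n\rho_{(R_n)}$ and $\rho_1=\rho-\rho_2\asymp|\hat q|^2$.
\end{proof}

\appendix
\section{Basic properties of Gaussian fields}

\begin{lemma}\label{l:gauss}
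Let $(X,Y_1,\dots,Y_n)$ be a centred Gaussian vector, where $X\in\R^m$ has invertible covariance $\Sigma$. Then for every $z\in\R^m$,
\[ \den_X(z)\,\E\Big[\prod_i|Y_i|\ \Big|\ X=z\Big]\le C_{m,n}(\det\Sigma)^{-1/2}\prod_i\|Y_i\|_{L^2}. \]
\end{lemma}

\begin{proof}
Put $u=|\Sigma^{-1/2}z|$. Given $X=z$, the variable $Y_i$ has standard deviation at most $\|Y_i\|_{L^2}$ and mean at most $u\|Y_i\|_{L^2}$ in absolute value. Now use H\"older's inequality and the boundedness of $(1+u)^ne^{-u^2/2}$.
\end{proof}

\begin{lemma}\label{l:nd}
Under Assumption \ref{a:gen}, the vectors $(J_0f,J_xf)$ and $(J_0f,\partial_x\nabla f(0))$ are non-degenerate for every $x\ne0$. If the support of $\nu$ contains an open set, so is the vector formed by $J_0f$ and the distinct entries of $\nabla^2f(0)$.
\end{lemma}

\begin{proof}
A linear relation gives an exponential polynomial in $k$ that vanishes on the support of $\nu$. If the support contains an open set, the exponential polynomial vanishes identically, and the relation is trivial.

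Suppose instead that the support contains a centred sphere. A relation for the first vector reads $P_1(k)=P_2(k)e^{ik\cdot x}$ with $P_1,P_2$ affine. On a great circle whose plane contains $x$, parametrised by an angle $\vartheta$, the function $e^{ik\cdot x}$ is not rational in $e^{i\vartheta}$. So $P_1=P_2=0$ on every such circle, and hence identically. A relation for the second vector reads $z_0+iz_1\cdot k=(x\cdot k)(z_2\cdot k)$ with real coefficients. The imaginary part gives $z_1=0$, taking $k\perp x$ gives $z_0=0$, and then $z_2=0$.
\end{proof}

\end{document}
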